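\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\ct}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{defn}{Definition}
\newtheorem*{datum}{Datum}

\begin{document}
\title[Moments of twisted Kloosterman sums]{Moments of Kloosterman sums with arbitrary twists over finite Frobenius rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute moments of twisted Kloosterman sums over finite local Frobenius rings which are not fields. For non-primitive twists in odd characteristic, and for primitive twists in even characteristic, we obtain the absolute moments of all orders. For primitive twists in odd characteristic, we express the fourth moment through the number of principal ideals, and higher moments through cubic sums. Over principal rings, we obtain the fourth moment for every twist and in every characteristic.
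\end{abstract}
\maketitle

\section*{Introduction}
Let $R$ be a finite commutative ring with identity. An additive character of $R$ is \emph{primitive} if its kernel contains no non-zero ideal, and $R$ is \emph{Frobenius} if it has such a character. Fix one, say $\psi$. A character $\tau$ of the unit group $R^\times$, called the \emph{twist}, then determines the Kloosterman sums
\[K_\tau(a)=\sum_{u\in R^\times}\tau(u)\,\psi(u+au^{-1}),\qquad a\in R,\]
and their absolute moments
\[\mu_s(\tau)=\sum_{a\in R^\times}|K_\tau(a)|^s,\qquad s>0.\]

These quantities factor over the local factors of $R$. We therefore take $R$ to be local, with maximal ideal $M$, and we leave aside the classical case of a field. The residue field has $q$ elements and characteristic $p$. A twist is \emph{primitive} if it is non-trivial on $1+L$ for each non-zero ideal $L\subseteq M$.

The study of Kloosterman sums in this generality was initiated by Nica \cite{N}, who found the first two moments for all twists. For a non-primitive twist he proved that $\mu_4(\tau)=3|R^\times||R|^2$ when $p$ is odd, and that $\sum_{a\in R^\times}K_\tau(a)^3=0$ when $p\geq 5$. He left open the fourth moment for primitive twists.

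We solve that problem in every characteristic, and we go on to higher moments. There are four cases, according to the parity of $p$ and the primitivity of $\tau$. In the following statement $c\in R$ is the \emph{slope} of $\tau$, defined in Section~\ref{sec: prelim}, and $d(R)$ is the number of principal ideals of $R$, including $(0)$ and $R$.

\begin{theorem*}
Let $R$ be a local Frobenius ring which is not a field.
\begin{itemize}
\item[\textsc{(i)}] Let $p$ be odd and $\tau$ non-primitive. Then $|K_\tau(a)|\leq 2|R|^{1/2}$ for all $a$. For an explicit sign $\e$, and all real $s>0$,
\[\mu_s(\tau)=\frac{|R|^{s/2}}{2}\sum_{w\in R^\times}\Big|1+\e\,\tau\Big(\frac{w-c}{w+c}\Big)\psi(2w)\Big|^s.\]
For $1\leq k<p$ we have $\mu_{2k}(\tau)=\frac12\binom{2k}{k}|R^\times||R|^k$, and also $\sum_{a\in R^\times}K_\tau(a)^k=0$ if $k$ is odd.

\item[\textsc{(ii)}] Let $p=2$ and $\tau$ primitive. Then $|K_\tau(a)|\leq 2|R|^{1/2}$ for all $a$. For an explicit root of unity $\zeta$, and all real $s>0$,
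\[\mu_s(\tau)=\frac{|R|^{s/2}}{2}\sum_{t\in R^\times\setminus(1+M)}|1+\zeta\tau(t)|^s.\]

\item[\textsc{(iii)}] Let $p$ be odd and $\tau$ primitive. Then
\[\mu_4(\tau)=|R|^2\big(d(R)\,|R^\times|-5|M|\big).\]
If $p\geq5$ and $2\leq k<p$, then
\[\mu_{2k}(\tau)=\frac12\binom{2k}{k}(q-3)|M||R|^k+\sum_{a\in M}\Big|\sum_{x\in R}\psi(cx^3/6+ax)\Big|^{2k}.\]

\item[\textsc{(iv)}] Let $p=2$ and $\tau$ non-primitive. If $R$ is principal, then $\mu_4(\tau)$ is given by the closed formula of Theorem~\ref{thm: wild}.
\end{itemize}
\end{theorem*}

Item \textsc{(i)} is proved in Section~\ref{sec: odd}, where we also evaluate the even moments in the range $k\geq p$. Item \textsc{(ii)} is Theorem~\ref{thm: even}. Item \textsc{(iii)} combines Theorems~\ref{thm: four} and~\ref{thm: cubic}, and the cubic moment is worked out for principal rings in Corollary~\ref{cor: principal}. The three formulas stated for $k<p$ can all fail at $k=p$.

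In each of the four items, $\mu_4(\tau)$ depends only on $R$ and on the conductors of $\tau$ and $\tau^2$. An example in Section~\ref{sec: four} shows that this becomes false if principality is dropped in \textsc{(iv)}. For such rings we only have the character sum expression of Lemma~\ref{lem: triangle}. We do not compute moments beyond the fourth in case \textsc{(iv)}, nor those of order $2p$ and higher in case \textsc{(iii)}.

Much of the earlier work concerns $R=\Z/p^n\Z$. There, the evaluation of Kloosterman sums goes back to Sali\'e \cite{S}; for twisted sums see \cite[Sec.12.3]{IK} and Kelmer \cite{Ke}, who also finds limiting distributions. Gong, Veys and Wan \cite{GVW} computed untwisted moments of every order, for $n$ large enough in terms of the order. The twisted fourth moment over $\Z/p^n\Z$ was studied by Zhang \cite{Z} for primitive twists, and by Zhang and Shen \cite{ZS} for non-primitive ones. Thus the first formula in \textsc{(iii)} generalizes Zhang's, for which $d(R)=n+1$. The size of untwisted sums over principal rings in the wild case, to which \textsc{(iv)} belongs, is studied by Sawin \cite{Sa}.

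Items \textsc{(i)} and \textsc{(ii)} rest on a version of stationary phase that works over any local Frobenius ring. The fourth moments in \textsc{(iii)} and \textsc{(iv)} come from the classical method of counting solutions, here weighted by the twist. The higher moments in \textsc{(iii)} need a further idea, since two stationary points collide and $\tau$ need not be given by a logarithm.

\section{Preliminaries}\label{sec: prelim}
\begin{datum}
In all sections, $R$ is a local Frobenius ring which is not a field, $|R|=q^n$, and $\psi$ is a primitive additive character. The symbol $\equiv$ denotes congruence mod $M$.
\end{datum}

\subsection{Ideals and characters}
We refer to \cite{N} for the following standard facts. The annihilator $L^\perp$ of an ideal $L$ satisfies $|L||L^\perp|=|R|$ and $(L^\perp)^\perp=L$. The ideal $M^\perp\subseteq M$ is principal, has $q$ elements, and lies in every non-zero ideal. Every additive character has the form $b.\psi:x\mapsto\psi(bx)$, and
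\[\sum_{x\in L}\psi(bx)=|L|\,[b\in L^\perp].\]
Here $[\mathcal P]$ is $1$ if $\mathcal P$ holds, and $0$ otherwise. For $b\neq0$, the character $b.\psi$ descends to a primitive character of $R/b^\perp$. We will often use the Ramanujan sum
\[\rho(x)=\sum_{b\in R^\times}\psi(bx)=|R|\,[x=0]-|M|\,[x\in M^\perp].\]

The \emph{conductor} of a non-trivial twist is the largest ideal $L\subseteq M$ such that the twist is trivial on $1+L$; the trivial twist $\ct$ is given conductor $R$. A twist is primitive precisely when it is non-trivial on $1+M^\perp$. The group $1+M$ is a $p$-group. For odd $p$, we write $\sigma$ for the quadratic character of the residue field, lifted to $R^\times$.

\subsection{The slope of a twist}
The next lemma supplies a substitute for the ideals $(p^{\lceil n/2\rceil})$ and $(p^{\lfloor n/2\rfloor})$ of $\Z/p^n\Z$. The use of square-zero ideals in evaluating Gauss sums over finite rings goes back to Lamprecht \cite{L}.

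\begin{lem}\label{lem: IJ}
There are ideals $M^\perp\subseteq I\subseteq J\subseteq M$ with $J=I^\perp$ and $MJ\subseteq I$. In particular, $I^2=MJ^2=(0)$.
\end{lem}

\begin{proof}
Let $I$ be maximal among the ideals of square zero, and put $J=I^\perp\supseteq I$. Since $M^\perp$ has square zero, $I\neq(0)$. Hence $M^\perp\subseteq I$ and $J\subseteq M$. Let $r\geq0$ be least with $M^rJ\subseteq I$. If $r\geq2$, then $L=M^{r-1}J$ satisfies $LI=(0)$ and $L^2=(M^{2r-2}J)J\subseteq IJ=(0)$. So $I+L$ has square zero, which forces $L\subseteq I$, against the choice of $r$.
\end{proof}

We fix such $I$ and $J$. The map $1+x\mapsto x$ is a group isomorphism $1+I\to I$. For odd $p$ it extends to the isomorphism $1+J\to J$, $1+x\mapsto x-x^2/2$, because $J^3=(0)$. As characters of an ideal extend to $R$, every twist has a slope in the following sense.

\begin{defn}
A \emph{slope} of $\tau$ is an element $c\in R$ such that $\tau(1+x)=\psi(cx)$ for $x\in I$ and, if $p$ is odd, $\tau(1+x)=\psi(c(x-x^2/2))$ for $x\in J$.
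\end{defn}

We fix a slope $c$. Restricting to $M^\perp$, we see that $\tau$ is primitive if and only if $c$ is a unit.

\section{Stationary phase}\label{sec: phase}
We begin with quadratic Gauss sums over $J$.

\begin{lem}\label{lem: gauss}
Let $w\in R^\times$.
\begin{itemize}
\item[(i)] Let $Q$ be a function of modulus $1$ on $J$, equal to $1$ on $I$, such that $Q(x+y)=Q(x)Q(y)\psi(wxy)$. Then $|\sum_{x\in J}Q(x)|^2=|R|$.
\item[(ii)] Let $p$ be odd, and put $g=\sum_{x\in J}\psi(x^2)$. Then $\sum_{x\in J}\psi(wx^2)=\sigma(w)^ng$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The squared modulus is $\sum_{y\in J}Q(y)\sum_{x\in J}\psi(wxy)=|I||J|=|R|$.

(ii) The quotient $J/I$ is a vector space over $R/M$. Its size is $|R|/|I|^2$, so its dimension has the parity of $n$. Squaring is a quadratic form on $J/I$ with values in the line $M^\perp$, and it is non-degenerate as $J^\perp=I$. After diagonalizing, the sum becomes $|I|$ times a product of quadratic Gauss sums over $R/M$. Scaling by $w$ multiplies each of them by $\sigma(w)$.
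\end{proof}

Write $F(u)=\tau(u)\psi(u+au^{-1})$. For $x\in I$ we have
\[F(u(1+x))=F(u)\,\psi\big((c+u-au^{-1})x\big).\]
Hence $F$ sums to zero over the coset $u(1+I)$ unless $u^2+cu-a\in J$, and
\begin{equation}\label{eq: stat}
K_\tau(a)=\sum_{u\in R^\times,\ u^2+cu-a\in J}F(u).
\end{equation}
For $u\in R^\times$ and $x\in J$, put
\[Q_u(x)=\tau(1+x)\,\psi\big(-cx+(u+c)x^2\big),\qquad \gamma(u)=\sum_{x\in J}Q_u(x).\]

\begin{thm}\label{thm: eval}
Let $\tau$ be any twist, and assume $c^2+4a\in R^\times$. Then
\[K_\tau(a)=\sum_{u\in R^\times,\ u^2+cu=a}\gamma(u)\,\tau(u)\,\psi(2u+c).\]
There are at most two terms, each of modulus $|R|^{1/2}$. If $p$ is odd, then $\gamma(u)=\sigma(u+c/2)^ng$ in each term.
\end{thm}

\begin{proof}
The polynomial $X^2+cX-a$ is separable mod $M$, so each of its roots mod $M$ lifts to a unique root $u\in R$. For $v\equiv u$, the element $v^2+cv-a=(v-u)(v+u+c)$ is a unit multiple of $v-u$. So the range of \eqref{eq: stat} is the disjoint union of the cosets $u(1+J)$, with $u$ a unit root. For such a root we have $au^{-1}=u+c$, whence $F(u)=\tau(u)\psi(2u+c)$ and $F(u(1+x))=F(u)Q_u(x)$ for $x\in J$. This gives the formula.

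Clearly $Q_u=1$ on $I$. For $x,y\in J$ we have $(1+x)(1+y)=(1+x+y)(1+xy)$, with $xy\in I$. Therefore
\begin{equation}\label{eq: Q}
Q_u(x+y)=Q_u(x)\,Q_u(y)\,\psi((2u+c)xy).
\end{equation}
As $(2u+c)^2=c^2+4a$ is a unit, Lemma~\ref{lem: gauss}(i) applies. For odd $p$ we have $Q_u(x)=\psi((u+c/2)x^2)$, and Lemma~\ref{lem: gauss}(ii) applies.
\end{proof}

\begin{cor}\label{cor: bound}
If $a\in M$, then $|K_\tau(a)|=|R|^{1/2}\,[\tau\text{ is primitive}]$. If exactly one of $2$ and $c$ is a unit, then $|K_\tau(a)|\leq2|R|^{1/2}$ for all $a\in R$.
\end{cor}

\begin{proof}
Let $a\in M$. For $c\in M$ the sum \eqref{eq: stat} is empty, while for $c\in R^\times$ the theorem applies with exactly one unit root. Under the second hypothesis, $c^2+4a$ is a unit for every unit $a$.
\end{proof}

Let us restate the theorem when $p$ is odd, and both $a$ and $c^2+4a$ are units. Then $K_\tau(a)=0$ unless $c^2+4a=w^2$ for some $w$. In that case $w$ is unique up to sign, and
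\begin{equation}\label{eq: two}
K_\tau(a)=T(w)+T(-w),\qquad T(w)=g\,\sigma(2w)^n\,\tau\Big(\frac{w-c}{2}\Big)\psi(w).
\end{equation}
With $\e=\sigma(-1)^n\tau(-1)$, it follows that
\begin{equation}\label{eq: omega}
|K_\tau(a)|=|R|^{1/2}\,|1+\omega(w)|,\qquad \omega(w)=\e\,\tau\Big(\frac{w-c}{w+c}\Big)\psi(2w).
\end{equation}
Even moments will be computed from the identity $|1+\omega|^{2k}=\sum_{|j|\leq k}\binom{2k}{k+j}\omega^j$, valid for $|\omega|=1$.

\section{Non-primitive twists in odd characteristic}\label{sec: odd}
\begin{datum}
$p$ is odd and $\tau$ is non-primitive, so $c\in M$.
\end{datum}

For an integer $j$, put
\[S_j=\sum_{w\in R^\times}\tau^j\Big(\frac{w-c}{w+c}\Big)\psi(2jw).\]
Let $\fa_j=j^\perp$, and let $\fb_j$ be the largest ideal such that $\tau^j$ is trivial on $1+c\,\fb_j$.

\begin{thm}\label{thm: odd}
For all real $s>0$ and all integers $k\geq1$,
\[\mu_s(\tau)=\frac{|R|^{s/2}}{2}\sum_{w\in R^\times}|1+\omega(w)|^s,\qquad
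\mu_{2k}(\tau)=\frac{|R|^k}{2}\sum_{|j|\leq k}\binom{2k}{k+j}\e^jS_j.\]
Unless $\fa_j=\fb_j\neq R$, we have
\begin{equation}\label{eq: Sj}
S_j=|R|\,[\fa_j=\fb_j=R]-|M|\,[M\subseteq\fa_j\cap\fb_j].
\end{equation}
In all cases, $|S_j|\leq2|R|\,|jR|^{-1/2}$.
\end{thm}

The proof also determines $S_j$ in the exceptional case.

\begin{proof}
As $c\in M$, the element $a=(w^2-c^2)/4$ is a unit if and only if $w$ is. So the moment formulas follow from \eqref{eq: omega}.

Note that $(w-c)/(w+c)=1-2c/(w+c)$. If $\fb_j=R$, then $S_j=\rho(2j)$. If $\fa_j=R$, then
\[S_j=\sum_{v\in R}\tau^j(1+cv)-\sum_{v\in M}\tau^j(1+cv).\]
Both values agree with \eqref{eq: Sj}. Suppose next that $\fa_j$ and $\fb_j$ are distinct proper ideals, and let $L$ be one of them which is not contained in the other. As $w$ runs over a coset of $L$, the ratio $(w-c)/(w+c)$ runs uniformly over a coset of $1+cL$. So one factor in $S_j$ is constant on the coset, and the other has mean zero. Thus $S_j=0$, and \eqref{eq: Sj} is proved. The bound is immediate in these cases.

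Finally, let $\fa_j=\fb_j=L\neq R$. On $R'=R/L$ we have the primitive character $\psi'=2j.\psi$, and the function $\eta(v)=\tau^j\big((1-cv)/(1+cv)\big)$. The latter is not identically $1$ on any non-zero ideal, and
\[S_j=|L|\sum_{v\in R'^\times}\eta(v)\,\psi'(v^{-1}),\qquad \eta(v)\,\eta(v')=\eta\Big(\frac{v+v'}{1+c^2vv'}\Big).\]
If $L=M$, then $\eta$ is a non-trivial additive character. So $S_j/|M|$ is a Kloosterman sum over the residue field, of modulus at most $2q^{1/2}$ by Weil's bound \cite[Ch.11]{IK}.

Otherwise, take $I'\subseteq J'$ in $R'$ as in Lemma~\ref{lem: IJ}. On $J'$ the function $\eta$ is an additive character $b.\psi'$, with $b$ a unit. Replacing $v$ by $v+h$, for $h\in J'$, multiplies the summand by
\[\psi'\Big(\frac{b+c^2-v^{-2}}{1-c^2v^2}\,h+v^{-3}h^2\Big).\]
Summing along cosets of $I'$, and then arguing as in Theorem~\ref{thm: eval}, we get
\[S_j=|L|\sum_{w\in R',\ w^2=b+c^2}\eta(w^{-1})\,\psi'(w)\sum_{h\in J'}\psi'(w^3h^2).\]
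Either way $|S_j|\leq2|L||R'|^{1/2}$, which is the stated bound since $|R'|=|jR|$.
\end{proof}

\begin{cor}\label{cor: odd}
The following hold.
\begin{itemize}
\item[(i)] If $k<p$, then $\mu_{2k}(\tau)=\frac12\binom{2k}{k}|R^\times||R|^k$. For arbitrary $k$, this holds up to a factor $1+O_k\big((\operatorname{char}R)^{-1/2}\big)$.
\item[(ii)] If $c\in pR$, then for every $k\geq1$
\[\mu_{2k}(\tau)=\frac{|R|^k}{2}\sum_{|j|\leq k}\binom{2k}{k+j}\e^j\rho(j).\]
\end{itemize}
\end{cor}

Part (ii) covers all non-primitive twists over Galois rings of odd characteristic. It also covers the usual Kloosterman sums and the Sali\'e sums over any $R$ of odd characteristic, since $\ct$ and $\sigma$ have slope $0$.

\begin{proof}
(i) We have $S_0=|R^\times|$. If $p\nmid j$, then $\fa_j=(0)$ and $\fb_j\supseteq M^\perp$, so $S_j=0$. For any $j\neq0$ we have $|jR|\geq\operatorname{char}R/|j|$.

(ii) By the binomial theorem, $(1+px)^j\in1+jpxR$. Hence $\fb_j\supseteq(jM)^\perp$. If $jM=(0)$, then $\fb_j=R$ and $S_j=\rho(j)$. Otherwise $\fb_j$ strictly contains $\fa_j$ and $M\not\subseteq\fa_j$, so $S_j=0=\rho(j)$.
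\end{proof}

\begin{prop}\label{prop: oddmom}
For odd $k<p$ we have $\sum_{a\in R^\times}K_\tau(a)^k=0$, whereas
\[\sum_{a\in R^\times}K_\tau(a)^p=g^p\,\psi(pc)\sum_{u\in R^\times}(\sigma^n\tau^p)(u)\,\psi(2pu).\]
\end{prop}

\begin{proof}
By \eqref{eq: two}, the $k$-th moment is $\frac12\sum_i\binom ki\sum_wT(w)^iT(-w)^{k-i}$. Translating $w$ by $h\in M^\perp$ multiplies the summand by $\psi((2i-k)h)$, so only the indices with $p\mid2i-k$ contribute. For odd $k<p$ there are none. For $k=p$ they are $0$ and $p$, and we substitute $w=2u+c$ in $\sum_wT(w)^p$.
\end{proof}

Suppose $R$ has characteristic $p$ and $n$ is even. Then $\sum_{a\in R^\times}K_\ct(a)^p=g^p|R^\times|\neq0$, and $\mu_{2p}(\ct)=\big(\frac12\binom{2p}{p}+1\big)|R^\times||R|^p$. So the range $k<p$ is optimal in both statements. In particular, the hypothesis $3\in R^\times$ in Nica's third moment theorem cannot be removed.

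\section{Primitive twists in even characteristic}\label{sec: even}
\begin{datum}
$p=2$ and $\tau$ is primitive, so $c\in R^\times$.
\end{datum}

Let $N$ be the order of the restriction of $\tau$ to $1+M$. It is a power of $2$, and $N\geq2$. Put $\zeta=1$ if $N=2$. If $N>2$, let $\zeta$ be any solution of $\zeta^N=\tau(1+2N)$.

\begin{thm}\label{thm: even}
For all real $s>0$,
\[\mu_s(\tau)=\frac{|R|^{s/2}}{2}\sum_{t\in R^\times\setminus(1+M)}|1+\zeta\tau(t)|^s.\]
Consequently, for every $k\geq1$,
\[\mu_{2k}(\tau)=\frac{|R|^k|M|}{2}\sum_{|j|\leq k,\ N\mid j}\binom{2k}{k+j}\zeta^j\big((q-1)[\tau^j=\ct]-1\big).\]
In particular, $\mu_4(\tau)=|R|^2|M|\big(3(q-2)+(q-1)[\tau^2=\ct]-[N=2]\big)$.
\end{thm}

The next lemma ensures that the twist oscillates faster than the additive character, even after both are raised to a power.

\begin{lem}\label{lem: dom}
Let $j$ be a positive integer with $4j\neq0$ in $R$. Then $\tau^j$ is non-trivial on $1+(4j)^\perp$. In particular, $4N=0$ in $R$.
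\end{lem}

\begin{proof}
Since $M^\perp\subseteq(4j)$, there is $x\in R$ with $4jx\in M^\perp$ and $\tau(1+4jx)\neq1$. Then $8jx=0$, so $4x\in(4j)^\perp$. For $i\geq2$, the integer $\binom ji4^i=4j\binom{j-1}{i-1}4^{i-1}/i$ is $2$-adically divisible by $8j$. Hence $(1+4x)^j=1+4jx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: even}]
Let $U$ be the set of units $u$ for which $u'=-c-u$ is also a unit. The map $u\mapsto t(u)=u/(u+c)$ is a bijection from $U$ onto $R^\times\setminus(1+M)$. By Theorem~\ref{thm: eval},
\[\mu_s(\tau)=\frac{|R|^{s/2}}{2}\sum_{u\in U}\big|1+\theta(u)\,\tau(t(u))\big|^s,\qquad
\theta(u)=\tau(-1)\,\psi(4u+2c)\,\frac{\gamma(u)}{\gamma(u')}.\]

We first compute the ratio of Gauss sums. As $2J^2=(0)$, the map $x\mapsto\psi(cx^2)$ is a character of $J$. Write it as $x\mapsto\psi(cxy)$. It is trivial on $I$, so $y\in J$. Since $u'-u\equiv2u+c\equiv c$, relation \eqref{eq: Q} gives
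\[Q_u(x+y)=Q_u(y)\,Q_u(x)\,\psi(cx^2)=Q_u(y)\,Q_{u'}(x).\]
Hence $\gamma(u)/\gamma(u')=Q_u(y)$, which depends only on $u$ mod $M$. Moreover $2y\in I$, so \eqref{eq: Q} gives $Q_u(y)^2=\psi(cy^2)=\pm1$.

Next we check that $\theta(u)^N=\zeta^N$. By Lemma~\ref{lem: dom}, $\theta(u)^N=\psi(2Nc)\,Q_u(y)^N$. Since $\tau^N$ is trivial on $1+I$, we have $N\in J$ and $2N\in I$. For $N>2$, we get $\theta(u)^N=\psi(2Nc)=\tau(1+2N)$. For $N=2$, we have $1=\tau((1+x)^2)=\psi(c(2x+x^2))$ for all $x\in J$. So we may take $y=-2$, and $\theta(u)^2=\psi(8c)=1$.

We now claim that, for every integer $j\geq0$,
\[\sum_{u\in U}\theta(u)^j\,\tau^j(t(u))=\sum_{t\in R^\times\setminus(1+M)}\zeta^j\tau^j(t).\]
If $N\mid j$, this holds termwise. If $N\nmid j$, the right side vanishes along cosets of $1+M$. For the left side, put $L=M\cap(4j)^\perp$. On a coset of $L$, the function $\theta^j$ is constant, while $t(u)$ runs over a coset of $1+L$. The character $\tau^j$ is non-trivial on $1+L$: this is clear if $4j=0$, and it is Lemma~\ref{lem: dom} otherwise. So the left side vanishes too.

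Two finite multisets of complex numbers with the same power sums coincide. This proves the first formula, and the others follow by expanding.
\end{proof}

\section{The fourth moment}\label{sec: four}
In the two remaining cases the discriminant $c^2+4a$ can be a non-unit for a unit $a$, so Theorem~\ref{thm: eval} does not suffice.

\subsection{A sum over three lines}
\begin{lem}\label{lem: triangle}
For any twist, and in any characteristic,
\[\sum_{a\in R}|K_\tau(a)|^4=|R|\sum_{x,y}\tau\Big(1+\frac{xy}{z-1}\Big)\rho(xyz),\qquad z=2+x+y,\]
where $x,y\in R$ are such that $1+x$, $1+y$ and $z-1$ are units.
\end{lem}

\begin{proof}
Write $K_\tau(a)=\sum_{v\in R^\times}\overline\tau(v)\psi(v^{-1}+av)$. By orthogonality, the left side is
\[|R|\sum_{v_1+v_2=v_3+v_4}\tau\Big(\frac{v_3v_4}{v_1v_2}\Big)\psi\big(v_1^{-1}+v_2^{-1}-v_3^{-1}-v_4^{-1}\big).\]
Put $(v_1,v_2,v_3,v_4)=b^{-1}(1,\,1+x+y,\,1+x,\,1+y)$. The argument of $\psi$ becomes $bxyz/\big((1+x)(1+y)(z-1)\big)$. Now sum over $b\in R^\times$.
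\end{proof}

We analyze this sum after a rescaling, so as to serve both applications. Let $\varpi$ be either $1$ or an element of $M$. Assume that $\varpi^3\neq0$, that $2=\varpi\beta$ for some $\beta\in R$, and that $\tau$ is trivial on $1+\varpi^2(\varpi^3)^\perp$. The ring $R'=R/(\varpi^3)^\perp$ is local and Frobenius. Let $M'$ be its maximal ideal, and $\rho'$ its Ramanujan sum. The formula $\tau'(r)=\tau(1+\varpi^2r)$ makes sense for those $r\in R'$ for which $1+\varpi^2r$ is a unit, and
\begin{equation}\label{eq: tauprime}
\tau'(r+h)=\tau'(r)\,\tau'\big(h/(1+\varpi^2r)\big).
\end{equation}
For $x=\varpi X$ and $y=\varpi Y$, the summand in Lemma~\ref{lem: triangle} is $|(\varpi^3)^\perp|$ times
\begin{equation}\label{eq: summand}
\tau'(W)\,\rho'(XYZ),\qquad Z=\beta+X+Y,\quad W=\frac{XY}{\varpi Z-1}.
\end{equation}

Put $P=[\tau'\text{ is non-trivial on }M'^\perp]$. A \emph{cell} is a coset of $M'\times M'$ in $R'\times R'$ on which $1+\varpi X$, $1+\varpi Y$ and $\varpi Z-1$ are units. Its \emph{weight} is the sum of \eqref{eq: summand} over the cell, divided by $|R'||M'|$.

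\begin{lem}\label{lem: cells}
Assume $R'$ is not a field. The weight of a cell is as follows, according to which of $X,Y,Z$ lie in $M'$:
\begin{itemize}
\item[(a)] only $X$, or only $Y$: weight $P$;
\item[(b)] only $Z$: weight $P$ times the mean of $\tau'(X(X+\beta))=\tau^2(1+\varpi X)$ on the cell;
\item[(c)] only $X$ and $Y$: weight $(q-1)\big(1+P\,(d(R')-3)\big)$;
\item[(d)] $Z$ and exactly one of $X,Y$: weight $(q-1)(1-P)$;
\item[(e)] all three, assuming $P=1$: weight $q-1$.
\end{itemize}
If $X,Y,Z$ are units, then the weight is $0$.
\end{lem}

\begin{proof}
The last claim holds since $\rho'$ is supported on $M'^\perp$. By \eqref{eq: tauprime}, $\tau'$ is an additive character on $M'^\perp$. So for each unit $u$
\begin{equation}\label{eq: basic}
\sum_{h\in M'^\perp}\tau'(uh)\,\rho'(h)=|R'|\,P.
\end{equation}

(a) Say $Y\in M'$, and fix $X$. Only $Y\in M'^\perp$ contributes, and then $W=XY/(1+\varpi X)$. Apply \eqref{eq: basic}.

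(b) Use $X$ and $Z$ as coordinates, and fix $X$. Only $Z\in M'^\perp$ contributes, and then
\[W=X(X+\beta-Z)(1+\varpi Z)=X(X+\beta)+X(1+\varpi X)Z.\]
Apply \eqref{eq: tauprime} and \eqref{eq: basic}.

(c) As $\varpi Z-1\in1+M'$, the summand equals $\tau'(XY)\rho'(XY)$. The terms with $X\in M'^\perp$ add up to $q|M'||R'^\times|$, giving weight $q-1$. For any other $X$, the map $Y\mapsto XY$ on $M'$ takes each value in $M'^\perp$ exactly $|X^\perp|$ times. The sum over $Y$ is then $|X^\perp||R'|P$. The ideal $(X)\cong R'/X^\perp$ has $|R'^\times|/|X^\perp|$ generators. So each principal ideal other than $(0)$, $M'^\perp$ and $R'$ adds $(q-1)P$ to the weight.

(d) Say $Y,Z\in M'$; then $\beta$ is a unit. For fixed $Z$, the map $Y\mapsto W=Y(Z-\beta-Y)/(\varpi Z-1)$ permutes $M'$, and $W$ is a unit multiple of $Y$. The sum over the cell is thus
\[\sum_{W,Z\in M'}\tau'(W)\,\rho'(WZ)=|M'||R'^\times|\sum_{W\in M'^\perp}\tau'(W)=|R'||R'^\times|(1-P).\]

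(e) The terms with $X\in M'^\perp$ give weight $q-1$, as in (c). For any other $X$, translate $Y$ by $H\in(XM')^\perp$. This ideal lies in $M'$ and strictly contains $X^\perp$, so $XH$ runs uniformly over $M'^\perp$. The translation fixes $XYZ$ and sends $W$ to $W+XH$. As $P=1$, the terms cancel.
\end{proof}

\subsection{Odd characteristic}
\begin{thm}\label{thm: four}
Let $p$ be odd and $\tau$ primitive. Then
\[\mu_4(\tau)=|R|^2\big(d(R)\,|R^\times|-5|M|\big).\]
\end{thm}

\begin{proof}
Take $\varpi=1$, so that $R'=R$, $\beta=2$ and $P=1$. The cells of type (a) with $Y\equiv0$ are those with $X\not\equiv0,-1,-2$; by symmetry there are $2(q-3)$ cells of this type. Cells of type (b) have weight $0$, as $\tau^2$ is non-trivial on the group $1+M$ of odd order. There is one cell of type (c), two of type (d), and none of type (e). Therefore
\[\sum_{a\in R}|K_\tau(a)|^4=|R|^2|M|\big(2(q-3)+(q-1)(d(R)-2)\big).\]
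By Corollary~\ref{cor: bound}, the non-units contribute $|R|^2|M|$. Subtract.
\end{proof}

With $P=0$, the same count gives total weight $3(q-1)$, which is Nica's formula.

\subsection{Even characteristic}
Now let $p=2$, let $\tau$ be non-primitive, and let $R$ be principal. Then $M=(\pi)$, and the ideals are $M^i$ for $0\leq i\leq n$. Let $e\leq n$ be largest with $2\in M^e$, and let $f\leq n-1$ be largest such that $\tau$ is trivial on $1+M^{n-f}$. Put
\[\delta=\min\big\{e,\ f,\ \lceil(n-1)/3\rceil\big\}\geq1,\qquad m=n-3\delta,\]
and let $\nu_i=[\tau^2\text{ is trivial on }1+M^i]$.

\begin{thm}\label{thm: wild}
In this setting, $\mu_4(\tau)=q^\delta|R|^2|M|\,\Theta$, where
\[\Theta=\begin{cases}
(q-1)q^m&\text{if }m\leq0,\\
2(q-1)-[e=\delta]+[f=\delta]\,(q\nu_\delta-1)&\text{if }m=1,\\
3(q-1)&\text{if }m\geq2\text{ and }e<f,\\
(m+1)(q-1)-2&\text{if }m\geq2\text{ and }e=f,\\
3(q-1)+q\nu_\delta-\nu_{\delta+1}&\text{if }m\geq2\text{ and }e>f.
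\end{cases}\]
\end{thm}

\begin{proof}
By Corollary~\ref{cor: bound}, $\mu_4(\tau)$ is the sum in Lemma~\ref{lem: triangle}. We first show that it can be restricted to $x,y\in M^\delta$. Fix $0\leq i<\delta$, so that $n-1-2i>i$. On the pairs with $x\in M^i$ and $y\in M^i\setminus M^{i+1}$, translate $x$ by $h\in M^{n-1-2i}$. The argument of $\tau$ changes by a multiple of $hy\in M^{n-f}$, which $\tau$ does not detect. The product $xyz$ changes by
\[hy(2+2x+y+h)=hy^2,\]
which runs uniformly over $M^{n-1}=M^\perp$. As $\rho$ sums to zero on each coset of $M^\perp$, these pairs cancel. So do the pairs with $x\in M^i\setminus M^{i+1}$ and $y\in M^{i+1}$, by translating $y$.

If $m\leq0$, then $xyz=0$ and $xy\in M^{n-f}$ for all $x,y\in M^\delta$. Thus $\mu_4(\tau)=|R||R^\times|q^{2(n-\delta)}$, as claimed.

If $m\geq1$, take $\varpi=\pi^\delta$. Then $R'=R/M^m$, $P=[f=\delta]$, and $\beta$ is a unit if and only if $e=\delta$. Each pair $(X,Y)$ over $R'$ comes from $q^{4\delta}$ pairs $(x,y)$, and $|(\varpi^3)^\perp|=q^{3\delta}$. So $\mu_4(\tau)=q^\delta|R|^2|M|\,\Theta$ with
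\[\Theta=\frac{1}{|R'||M'|}\sum_{X,Y\in R'}\tau'(W)\,\rho'(XYZ).\]

Let $m=1$. Then $R'$ is a field, $\tau'$ is an additive character, $W=XY$, and $\rho'(r)=q[r=0]-1$. Separating the solutions of $XY=0$ from the other solutions of $Z=0$, we find
\[\Theta=(2q-1)+\sum_{X\neq0,\beta}\tau'(X(X+\beta))-q^{1-P}=2(q-1)-[e=\delta]+q\nu_\delta-q^{1-P}.\]
This is the stated value, since $\nu_\delta=1$ when $P=0$.

Let $m\geq2$. Then $\delta=\min\{e,f\}$, and $\Theta$ is the total weight of all $q^2$ cells. If $e\leq f$, there are $2(q-2)$, $q-2$, $1$ and $2$ cells of types (a), (b), (c) and (d) respectively. For $e<f$ we have $P=0$, so $\Theta=3(q-1)$. For $e=f$ we have $P=1$. Cells of type (b) then have weight $0$: the map $X\mapsto X(X+\beta)$ takes a coset of $M'$ bijectively onto a coset of $M'$, where $\tau'$ has mean zero. As $d(R')=m+1$, we get $\Theta=2(q-2)+(q-1)(m-1)$.

If $e>f$, then $P=1$ and $\beta\in M'$. There are $2(q-1)$ cells of type (a), and one of type (e). The cells of type (b) have total weight
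\[\frac1{|M'|}\sum_{X\in R'^\times}\tau^2(1+\varpi X)=q\nu_\delta-\nu_{\delta+1}.\qedhere\]
\end{proof}

Without principality, the conductors of $\tau$ and $\tau^2$ no longer determine the fourth moment.

\begin{ex}
Let
\[R=\F_2[t_0,t_1,t_2,t_3]/(t_0^2,\ t_1^2-t_0t_1,\ t_2^2-t_0t_2,\ t_3^2).\]
This is a graded complete intersection, hence Frobenius, with the $16$ squarefree monomials as a basis. Let $\psi(x)$ be $-1$ raised to the coefficient of $t_0t_1t_2t_3$ in $x$. The maximal ideal $M_A$ of $A=R/(t_0)$ satisfies $M_A^4=(0)$, and its elements have square zero. For $\kappa\in\{0,1\}$, the map $1+h\mapsto\psi(t_0(1+\kappa t_3)h)$ is a character of $1+M_A^2$, non-trivial at $1+t_1t_2t_3$. Extend it to $A^\times$, and lift it to a twist $\tau_\kappa$ of $R$. Both twists have order $2$ and conductor $(t_0)$.

Since $xy(x+y)=0$ for $x,y\in M_A$, Lemma~\ref{lem: triangle} reads
\[\mu_4(\tau_\kappa)=|R|\sum_{b\in R^\times}\sum_{x,y\in M}\psi\big(t_0(1+\kappa t_3)xy+bxy(x+y)\big).\]
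Let $x_i,y_i,b_i$ denote homogeneous components. The degree $4$ part of the argument is
\[\kappa t_0t_3x_1y_1+(t_0x_1+x_1^2)y_2+(t_0y_1+y_1^2)x_2+b_1x_1y_1(x_1+y_1).\]
Summing over $x_2$ and $y_2$ forces $x_1^2=t_0x_1$ and $y_1^2=t_0y_1$. This says that $x_1$ and $y_1$ lie in the span $V$ of $t_0,t_1,t_2$, and it kills the last term. The form $t_0t_3x_1y_1$ has rank $2$ on $V$. As $|R||R^\times||M^2|^2=2^{53}$, we obtain
\[\mu_4(\tau_0)=2^{59},\qquad\mu_4(\tau_1)=2^{57}.\]
\end{ex}

\section{Higher moments for primitive twists}\label{sec: cubic}
\begin{datum}
$p\geq5$, the twist $\tau$ is primitive, and $2\leq k<p$.
\end{datum}

Consider the cubic sums $B(a)=\sum_{x\in R}\psi(cx^3/6+ax)$. Over a prime field, these are the sums studied by Birch \cite{B}.

\begin{thm}\label{thm: cubic}
We have
\[\mu_{2k}(\tau)=\frac12\binom{2k}{k}(q-3)|M||R|^k+\sum_{a\in M}|B(a)|^{2k}.\]
\end{thm}

In analysis, a phase with two colliding stationary points is made cubic by a change of variable \cite{CFU}. For our phase, that change of variable has denominators divisible by $p$. We avoid them by changing variables in the expanded moment instead, by an iteration of the kind used to prove finite determinacy of singularities; compare \cite{P}.

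\subsection{A normal form}
Put $\Lambda=\Z_{(p)}$ and $r=2k-1$. Let $\e_i=1$ for $i\leq k$, and $\e_i=-1$ for $k<i\leq2k$. In $\Lambda[[y_1,\dots,y_r]]$, put
\[\ell=\sum_{i\leq r}\e_iy_i,\qquad\Phi_0=\frac16\Big(\sum_{i\leq r}\e_iy_i^3-\ell^3\Big),\]
so that $\partial_i\Phi_0=\e_i(y_i^2-\ell^2)/2$. There are $\binom{2k}k$ sign vectors $\eta\in\{\pm1\}^{2k}$ with $\sum\e_i\eta_i=0$. Each gives a \emph{diagonal}, the parameterized line $y_i=\eta_it$, along which $\ell=\eta_{2k}t$. Call a series \emph{critical} if it vanishes on every diagonal, together with its first partial derivatives. For instance, $\Phi_0$ is critical. We write $O(j)$ for terms of degree at least $j$.

\begin{lem}\label{lem: jac}
A series vanishing on every diagonal lies in the ideal generated by $\partial_1\Phi_0,\dots,\partial_r\Phi_0$.
\end{lem}

\begin{proof}
It suffices to treat homogeneous polynomials. Setting $w_i=\e_iy_i$ for $i\leq r$ and $w_{2k}=-\ell$, we identify $\Lambda[y_1,\dots,y_r]/(\partial_i\Phi_0)$ with
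\[\mathcal A=\Lambda[T,w_1,\dots,w_{2k}]/(w_1^2-T,\dots,w_{2k}^2-T,\ w_1+\dots+w_{2k}).\]
The quotient $\mathcal A/(p,T)$ is the cokernel of multiplication by $\sum w_i$ on $\F_p[w_1,\dots,w_{2k}]/(w_i^2)$. From degree $j$ to degree $j+1$, this map is the inclusion matrix of $j$-subsets in $(j+1)$-subsets of a $2k$-set.

We use Wilson's theorem \cite{W}: for $j\leq\min\{j',v-j'\}$, the inclusion matrix of $j$-subsets in $j'$-subsets of a $v$-set has $p$-rank $\sum\big(\binom vi-\binom v{i-1}\big)$, summed over those $0\leq i\leq j$ with $p\nmid\binom{j'-i}{j-i}$. As $k<p$, our map is injective in degrees $j<k$. Passing to complements, it is surjective from degrees $j\geq k$. The cokernel thus has dimension $\binom{2k}k$. By the graded Nakayama lemma, $\mathcal A$ is generated by $\binom{2k}k$ elements as a $\Lambda[T]$-module.

The sign vectors give $\binom{2k}k$ distinct homomorphisms $\mathcal A\to\Q(t)$, all sending $T$ to $t^2$. By Dedekind's lemma they are linearly independent over $\Q(t)$. So the square matrix of their values on the generators is invertible, and an element of $\mathcal A$ killed by all of them is zero.
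\end{proof}

\begin{lem}\label{lem: normal}
Let $\Phi=\Phi_0+O(4)$ be a critical series over $\Lambda$. There is a substitution $\varphi(y)=y+O(2)$ over $\Lambda$, mapping each diagonal into itself, such that $\Phi\circ\varphi=\Phi_0$.
\end{lem}

\begin{proof}
Suppose $\Phi=\Phi_0+H+O(j+1)$, with $H$ homogeneous of degree $j\geq4$. Then $H$ is critical. By Lemma~\ref{lem: jac}, $H=\sum\xi_i\,\partial_i\Phi_0$ with $\xi_i$ homogeneous of degree $j-2$. Apply $\partial_i$ to this identity, and restrict to a diagonal. The outcome is
\[\e_it\,\big(\eta_i\xi_i-\eta_{2k}\,\ell(\xi)\big)=0\qquad(i\leq r),\]
so $\xi$ is parallel to the diagonal there. Hence $y\mapsto y-\xi(y)$ maps each diagonal into itself, and $\Phi(y-\xi(y))$ is again critical. It equals $\Phi_0+O(j+1)$, since $2j-3\geq j+1$. Iterate. The substitutions approach the identity to higher and higher order, so their composition converges.
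\end{proof}

\subsection{The comparison}
Series over $\Lambda$ can be evaluated at tuples from $M$, as $M$ is nilpotent. We write $M^{\oplus r}$ for the set of $r$-tuples. A substitution $y+O(2)$ is injective on $M^{\oplus r}$ by Nakayama's lemma, hence bijective.

\begin{proof}[Proof of Theorem~\ref{thm: cubic}]
By \eqref{eq: omega}, the units $a\not\equiv-c^2/4$ contribute $\frac12|R|^k\sum_w|1+\omega(w)|^{2k}$, where $w\not\equiv0,\pm c$. For $h\in M^\perp$ we have
\[\omega(w+h)=\omega(w)\,\psi\big(2w^2h/(w^2-c^2)\big).\]
So $\omega^j$ sums to zero for $0<|j|<p$, and the contribution is $\frac12\binom{2k}k(q-3)|M||R|^k$.

Let $a\equiv-c^2/4$. By the argument leading to \eqref{eq: stat}, the sum $K_\tau(a)$ can be restricted to $u\equiv-c/2$. Put $u=-c(1-y)/2$ and $b=-2a/c$. Then
\[|K_\tau(a)|=\Big|\sum_{y\in M}\tau(1-y)\,\psi\Big(\frac{cy}{2}+\frac{by}{1-y}\Big)\Big|.\]
Here $b\equiv c/2$. For any other $b\in R$ the right side vanishes, as translation of $y$ by $M^\perp$ shows. So we may sum over all $b\in R$, and orthogonality gives
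\begin{equation}\label{eq: expand}
\sum_{a\equiv-c^2/4}|K_\tau(a)|^{2k}=|R|\sum_y\tau(1+z)\,\psi\Big(\frac c2\sum_{i\leq2k}\e_iy_i\Big),\quad z=\prod_{i\leq2k}(1-y_i)^{\e_i}-1.
\end{equation}
The sum is over $y_1,\dots,y_{2k}\in M$ with $\sum\e_ix_i=0$, where $x_i=y_i/(1-y_i)$. This constraint expresses $y_{2k}$ as a series $\ell+O(2)$ in $y_1,\dots,y_r$ over $\Lambda$. We now view $z$ and
\[\Phi=z-\frac{z^2}2+\frac12\sum_{i\leq2k}\e_iy_i\]
as series in $y_1,\dots,y_r$ over $\Lambda$.

Let us check the hypotheses of Lemma~\ref{lem: normal}. For a sign vector $\eta$ as above, each of $\pm1$ occurs as often among the first $k$ entries as among the last $k$. So on the corresponding diagonal we have $y_{2k}=\eta_{2k}t$ and $z=\Phi=0$. Also $z=O(2)$. Over $\Q$, consider
\[G(y)=\log(1-y)+\frac y2+\frac{y}{2(1-y)}=\frac{y^3}{6}+O(4).\]
Then $\Phi-\sum\e_iG(y_i)$ is a multiple of $z^3$, so $\Phi=\Phi_0+O(4)$. Moreover $dG(y_i)=\frac12y_i^2\,dx_i$. At the points of a diagonal, we therefore have $d\Phi=\frac12t^2\sum\e_i\,dx_i=0$. Thus $\Phi$ is critical.

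Take $\varphi$ from Lemma~\ref{lem: normal}, and put $\tilde z=z\circ\varphi$. For $v\in M$, put $E(v)=\tau(1+v)\,\psi(-c(v-v^2/2))$. The right side of \eqref{eq: expand} becomes
\begin{equation}\label{eq: E}
|R|\sum_{y\in M^{\oplus r}}E(\tilde z(y))\,\psi(c\,\Phi_0(y)).
\end{equation}
We claim that the factor $E$ can be dropped. By the definition of the slope, $E=1$ on $J$, and $E(v+h)=E(v)\,\psi\big(chv^2/(1+v)\big)$ for $h\in I$. So translating $y$ by $(h_i)\in I^{\oplus r}$ multiplies the summand by $\psi(c\sum h_iv_i)$, where
\[v_i=\partial_i\Phi_0(y)+\frac{\tilde z(y)^2}{1+\tilde z(y)}\,\partial_i\tilde z(y).\]
Let $L$ be the ideal of $R$ generated by the $\partial_i\Phi_0(y)$. The series $\tilde z$ vanishes on the diagonals, so $\tilde z(y)\in L$ by Lemma~\ref{lem: jac}. Hence $v_i-\partial_i\Phi_0(y)\in ML$, and the $v_i$ generate $L$ as well. If $L\not\subseteq J$, the sum over $y+I^{\oplus r}$ vanishes, both with and without the factor $E$. If $L\subseteq J$, then $\tilde z$ takes values in $J$ on this coset, and the factor is $1$. The claim follows.

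By orthogonality again, \eqref{eq: E} equals
\[|R|\sum_{y\in M^{\oplus r}}\psi(c\,\Phi_0(y))=\sum_{a\in R}\Big|\sum_{x\in M}\psi(cx^3/6+ax)\Big|^{2k}.\]
The function $\psi(cx^3/6+ax)$ sums to zero on $x+M^\perp$ unless $cx^2/2+a\in M$. So the inner sum is $0$ for $a\in R^\times$, and it is $B(a)$ for $a\in M$.
\end{proof}

The theorem fails at $k=p$. Take $R=\F_q[X]/(X^2)$, so that $I=J=M$, and $|K_\tau(a)|=q$ for $a\equiv-c^2/4$. Here $\omega(w)^p=\tau^p(t)$, where $t=(c-w)/(c+w)$ runs over the elements $t\not\equiv0,\pm1$. So $\sum_w\omega(w)^p$ is $q(q-3)$ if $\tau^p=\ct$, and $-q(1+\tau(-1))$ otherwise. Both possibilities occur for a given slope, so $\mu_{2p}(\tau)$ is not determined by $c$.

\begin{cor}\label{cor: principal}
Assume $R$ is principal, with $M=(\pi)$, and write $n=3h+i$ with $i\in\{-1,0,1\}$. Then
\[\frac{\mu_{2k}(\tau)}{|R|^{k+1}}=\frac1{2q}\binom{2k}k\Big((q-1)\sum_{j=0}^{h-1}q^{(k-2)j}-2\Big)+q^{(k-2)h}\,b_i,\]
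where $b_{-1}=q^{1-k}$, $b_0=1$, and $b_1$ is a moment over the residue field:
\[b_1=q^{-k-1}\sum_{a\in R/M}\Big|\sum_{x\in R/M}\psi\big(\pi^{n-1}(cx^3/6+ax)\big)\Big|^{2k}.\]
\end{cor}

\begin{proof}
For $0\leq m\leq n$, let $B_m$ be the cubic sum over $R/M^m$ formed with the character $\pi^{n-m}.\psi$. Put $b_m=q^{-m(k+1)}\sum_a|B_m(a)|^{2k}$ and $\alpha=\frac12\binom{2k}k$.

For a unit $a$, the argument of Theorem~\ref{thm: eval} gives
\[B(a)=g\sum_{cx^2=-2a}\sigma(cx/2)^n\,\psi(-cx^3/3).\]
The ratio of the two terms is $\pm\psi(2cx^3/3)$, and for $0<|j|<p$ its $j$-th power sums to zero along cosets of $M^\perp$. The same holds over $R/M^m$ for $m\geq2$. So the units contribute $\alpha(1-1/q)$ to $b_m$.

For a non-unit $a$, only non-units $x$ contribute to $B_m(a)$. If $m=2$, then $B_2(a)=q$. If $m\geq3$, translating $x$ by $M^{m-2}$ shows that $B_m(a)=0$ unless $a=\pi^2a'$, and then $B_m(a)=q^2B_{m-3}(a')$. Each $a'\in R/M^{m-3}$ arises from $q$ values of $a$. Altogether,
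\[b_m=\alpha(1-1/q)+q^{k-2}\,b_{m-3}\qquad(m\geq2).\]
By Theorem~\ref{thm: cubic}, $\mu_{2k}(\tau)=|R|^{k+1}(b_n-2\alpha/q)$. Solving the recurrence completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} B.J. Birch, \emph{How the number of points of an elliptic curve over a fixed prime field varies}, J. London Math. Soc. 43 (1968), 57--60.

\bibitem{CFU} C. Chester, B. Friedman, F. Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. 53 (1957), 599--611.

\bibitem{GVW} K. Gong, W. Veys, D. Wan, \emph{Power moments of Kloosterman sums}, J. Number Theory 164 (2016), 103--126.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Ke} D. Kelmer, \emph{Distribution of twisted Kloosterman sums modulo prime powers}, Int. J. Number Theory 6 (2010), 271--280.

\bibitem{L} E. Lamprecht, \emph{Allgemeine Theorie der Gau{\ss}schen Summen in endlichen kommutativen Ringen}, Math. Nachr. 9 (1953), 149--196.

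\bibitem{N} B. Nica, \emph{Kloosterman sums over finite Frobenius rings}, Acta Arith. 201 (2021), 391--420; arXiv:1910.00165.

\bibitem{P} R. Pellikaan, \emph{Finite determinacy of functions with non-isolated singularities}, Proc. London Math. Soc. (3) 57 (1988), 357--382.

\bibitem{S} H. Sali\'e, \emph{\"Uber die Kloostermanschen Summen $S(u,v;q)$}, Math. Z. 34 (1932), 91--109.

\bibitem{Sa} W. Sawin, \emph{The size of wild Kloosterman sums in number fields and function fields}, arXiv:2209.02170.

\bibitem{W} R.M. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. 11 (1990), 609--615.

\bibitem{Z} W. Zhang, \emph{On the fourth power mean of the general Kloosterman sums}, J. Number Theory 169 (2016), 315--326.

\bibitem{ZS} W. Zhang, S. Shen, \emph{A note on the fourth power mean of the generalized Kloosterman sums}, J. Number Theory 174 (2017), 419--426.
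\end{thebibliography}
\end{document}
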